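\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\parag}[1]{\par\vspace{2mm}\noindent{\bf #1} }

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pts}{\mathcal P}
\newcommand{\lines}{\mathcal L}

\begin{document}

\title{Sharp Szemer\'edi--Trotter Constructions\\ from Shortest Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guth and Silier proved that square grids in $\ZZ[\sqrt k]^2$ are sharp
examples for the Szemer\'edi--Trotter theorem. We give a short proof that uses
no incidence theorem and no divisibility argument; its one tool is a
comparison of areas of discs. The method also recovers Currier's extension to
arbitrary number fields.
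\end{abstract}

\section{Introduction}

Call a line \emph{$r$-rich} for a finite point set if it passes through at
least $r$ of the points. The Szemer\'edi--Trotter theorem \cite{ST83} limits
how many such lines there can be.

\begin{theorem}{\bf (Szemer\'edi and Trotter)} \label{th:ST}
For $r\ge 2$, the number of $r$-rich lines for a set of $n$ points in $\RR^2$
is
\[ O\left(\frac{n^2}{r^3}+\frac nr\right). \]
\end{theorem}

Equivalently, $n$ points and $m$ lines form $O(m^{2/3}n^{2/3}+m+n)$
incidences.

Few configurations are known to attain these bounds. The classical ones are
the square integer grid of Erd\H{o}s and the rectangular integer grid of
Elekes \cite{Elekes}, and Sheffer and Silier \cite{SS} interpolated between
the two. Guth and Silier \cite{GS} found an example of a new kind by replacing
$\ZZ$ with $\ZZ[\sqrt k]$. Currier then obtained examples from every number
field, first of Elekes's shape \cite{Currier1} and later of Erd\H{o}s's shape
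and the intermediate ones \cite{Currier2}. Unpublished examples of Aires,
built on generalized arithmetic progressions of any fixed dimension, are
reported in \cite{DSS}.

\parag{A simpler proof.}
Our subject is the main theorem of \cite{GS}.

\begin{theorem}{\bf (Guth and Silier)} \label{th:main}
Fix a non-square integer $k$. Let $1\le r\le N$ and $\pts=A_N^2$, where
\[ A_N=\left\{x_1+x_2\sqrt k \;:\; x_1,x_2\in\ZZ,\
   |x_1|,|x_2|\le\sqrt N\right\}. \]
Then $\pts$ has a set $\lines_r$ of $r$-rich lines with
\[ |\lines_r|=\Theta\left(\frac{|\pts|^2}{r^3}+\frac{|\pts|}{r}\right). \]
\end{theorem}

Rich lines are easy to write down: start near the center of the grid and move
along a short vector of $\ZZ[\sqrt k]^2$. The difficulty is to show that
enough of these lines are distinct. Guth and Silier count slopes with a sieve
over primes and Beck's theorem \cite{Beck}, and they bound the number of
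points on a line by a divisibility computation. The simplest earlier proof we
know is Currier's \cite{Currier2}, which needs no number theory. It applies
Beck's theorem to many translates of a small grid, and then turns the
resulting incidences into distinct lines with the Szemer\'edi--Trotter
theorem. That argument is short, but it rests on two substantial incidence
theorems.

Here we represent each direction by a \emph{shortest} lattice vector. When
$\ZZ[\sqrt k]^2$ is viewed as $\ZZ^4$, the lattice points of a line lie in a
two-dimensional plane, and the shortest vector keeps them apart. Comparing
areas bounds their number. This one bound, used twice, counts both the
directions and the lines in each direction. The proof, in
Section~\ref{sec:construction}, quotes no other result.

The overall form of the line set goes back to Erd\H{o}s, and our check that
the lines are rich is the one in \cite{GS,Currier2}. Packing discs around
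lattice points is standard in the geometry of numbers. Our count of directions
is modeled on the textbook proof that a positive proportion of pairs of
integers are coprime. Schanuel \cite{Schanuel} gave an asymptotic formula for
the closely related count of projective points of bounded height.

\parag{Application to projections.}
Guth and Silier applied their construction to the discrete inverse
Loomis--Whitney problem, which asks for point sets with many small
projections. We recover their corollary, stated in \cite{GS} for bounded $p$.

\begin{corollary} \label{th:proj}
Let $\pts=A_N^2$ and $1\le p\le N^2$. There is a set of $\Theta(p)$ directions
along each of which the projection of $\pts$ has size $\Theta(\sqrt p\,N)$.
\end{corollary}

\parag{Application to other number fields.}
Let $\lambda_1,\dots,\lambda_d\in\CC$ be linearly independent over $\QQ$, and
suppose that their $\ZZ$-span $R$ is closed under multiplication. Write $R_X$
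for the set of sums $\sum a_i\lambda_i$ with integers $|a_i|\le X$. Our
argument also proves the main theorem of \cite{Currier2}, in the following
form. The constants depend only on the $\lambda_i$.

\begin{theorem}{\bf (Currier)} \label{th:fields}
There is $c>0$ such that, for $1\le X\le Y$ and $1\le r\le cX^d$, the set
$\pts=R_X\times R_Y$ has $\Omega(|\pts|^2/r^3)$ lines that are $r$-rich.
\end{theorem}

\section{Background} \label{sec:background}

Only notation is needed.

\textbf{Asymptotic notation.} For positive quantities, $f=O(g)$ and
$g=\Omega(f)$ both mean $f\le Cg$ for a constant $C$, and $f=\Theta(g)$ means
$f=O(g)$ and $g=O(f)$. Constants may depend on $k$, but not on $N$, $r$ or
$p$.

\textbf{Coordinates.} Let $\Lambda=\ZZ[\sqrt k]^2$. The words \emph{line} and
\emph{parallel} always refer to the plane containing $\Lambda$. This is
$\RR^2$ when $k>0$. When $k<0$ it is $\CC^2$, with complex lines, and the
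proof is the same.

Since $\sqrt k\notin\QQ$, the map
\[ (x_1+x_2\sqrt k,\ y_1+y_2\sqrt k)\longmapsto(x_1,x_2,y_1,y_2) \]
identifies $\Lambda$ with $\ZZ^4\subset\RR^4$. Let $\|v\|$ be the largest
absolute value of the four coordinates of $v$. Multiplication by $\sqrt k$
sends $(x_1,x_2,y_1,y_2)$ to $(kx_2,x_1,ky_2,y_1)$, so
\begin{equation} \label{eq:mult}
\|\sqrt k\,v\|\le |k|\,\|v\|.
\end{equation}
Put $B(\rho)=\{v\in\Lambda:\|v\|\le\rho\}$, so that $\pts=B(\sqrt N)$. This
box has $(2\lfloor\rho\rfloor+1)^4$ points. For $\rho\ge1$ it therefore has
$\Theta(\rho^4)$ points, at least $\rho^4$ of which are nonzero.

\section{The construction} \label{sec:construction}

We restate the main theorem and then prove it.

\parag{Theorem \ref{th:main}.}
\emph{Fix a non-square integer $k$. For $1\le r\le N$, the set $\pts=A_N^2$
has a set $\lines_r$ of $r$-rich lines with
$|\lines_r|=\Theta(|\pts|^2/r^3+|\pts|/r)$.}

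\begin{proof}
As $|\pts|=\Theta(N^2)$ and $r\le N$, we are looking for $\Theta(N^4/r^3)$
lines. On each line through the origin that contains a nonzero vector of
$\Lambda$, choose one such vector $w$ with $\|w\|$ minimal. Let $W$ be the set
of chosen vectors. No two of them are parallel.

\begin{lemma} \label{le:packing}
If $w\in W$ and $\rho\ge\|w\|$, then each line parallel to $w$ contains at
most $25\rho^2/\|w\|^2$ points of $B(\rho)$.
\end{lemma}

\begin{proof}
Two distinct points of $\Lambda$ on the line differ by a nonzero vector
$\mu w\in\Lambda$, and $\|\mu w\|\ge\|w\|$ by the choice of $w$. The scalar
$\mu$ is a ratio of elements of $\ZZ[\sqrt k]$, so $\mu=a+b\sqrt k$ with
$a,b\in\QQ$. Viewed in $\RR^4$, the points we are counting therefore lie in a
single plane $\Pi$, a translate of the span of $w$ and $\sqrt k\,w$, and their
Euclidean distances from each other are at least $\|w\|$.

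The open discs in $\Pi$ of radius $\|w\|/2$ around these points are disjoint.
They lie in the Euclidean ball about the origin of radius
$2\rho+\|w\|/2\le5\rho/2$, which meets $\Pi$ in a disc of radius at most
$5\rho/2$. Comparing areas gives the bound.
\end{proof}

For real $t\ge1$, define the direction set
\[ S_t=\{w\in W \;:\; t/100<\|w\|\le t\}. \]

\begin{lemma} \label{le:directions}
$|S_t|=\Theta(t^4)$.
\end{lemma}

\begin{proof}
The upper bound holds because $S_t\subset B(t)$. For the lower bound, the
nonzero points of $B(t)$ are covered by the lines joining the origin to the
vectors $w\in W$ with $\|w\|\le t$. For each integer $j\ge 1$, the number of
vectors of norm $j$ in $\Lambda$ is $(2j+1)^4-(2j-1)^4\le80j^3$. So
Lemma~\ref{le:packing} gives
\begin{align*}
t^4\le\sum_{\substack{w\in W\\ \|w\|\le t}}\frac{25t^2}{\|w\|^2}
&\le 25\cdot100^2\,|S_t|+\sum_{1\le j\le t/100}80j^3\cdot\frac{25t^2}{j^2}\\
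&\le 25\cdot100^2\,|S_t|+\frac{t^4}{5}.
\end{align*}
Hence $|S_t|=\Omega(t^4)$.
\end{proof}

Now set
\[ t=\frac{\sqrt{N/r}}{2(|k|+1)}. \]
If $t<1$, then $r=\Theta(N)$ and we need $\Theta(N)$ lines. The $|A_N|$
horizontal lines of the grid will do, since each has $|A_N|\ge N\ge r$ points.
So assume $t\ge1$, and let $\lines_r$ be the set of lines that pass through a
point $z\in B(\sqrt N/2)$ and are parallel to a vector $w\in S_t$.

\emph{The lines are $r$-rich.} The line through $z$ parallel to $w$ contains
the points $z+(a+b\sqrt k)w$ for integers $0\le a,b\le\sqrt r$. These are at
least $r$ distinct points of $\Lambda$. They belong to $\pts$, because by
\eqref{eq:mult} their norms are at most
$\sqrt N/2+\sqrt r\,(1+|k|)\,t=\sqrt N$.

\emph{Each direction has $\Theta(N^2/r)$ lines.} Fix $w\in S_t$, and note that
$\|w\|\le t\le\sqrt N/2$. The lines of $\lines_r$ parallel to $w$ cover the
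$\Theta(N^2)$ points of $B(\sqrt N/2)$. By Lemma~\ref{le:packing} each covers
$O(N/t^2)=O(r)$ of these points, so there are $\Omega(N^2/r)$ such lines. They
are disjoint and $r$-rich, so there are at most $|\pts|/r=O(N^2/r)$ of them.

By Lemma~\ref{le:directions},
$|\lines_r|=\Theta(t^4\cdot N^2/r)=\Theta(N^4/r^3)$.
\end{proof}

\section{Applications} \label{sec:applications}

The proof of Theorem~\ref{th:main} is complete. We now restate and prove the
two further results from the introduction.

\parag{Corollary \ref{th:proj}.}
\emph{Let $\pts=A_N^2$ and $1\le p\le N^2$. There is a set of $\Theta(p)$
directions along each of which the projection of $\pts$ has size
$\Theta(\sqrt p\,N)$.}

\begin{proof}
Take $t=p^{1/4}\le\sqrt N$. By Lemma~\ref{le:directions}, $S_t$ supplies
$\Theta(p)$ directions. Up to scaling, the projection along $(u,v)\in S_t$ is
$(x,y)\mapsto uy-vx$. On $\pts$ its values have the form $c_1+c_2\sqrt k$ with
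integers $|c_i|=O(t\sqrt N)$, so there are $O(t^2N)$ of them. By
Lemma~\ref{le:packing} each value is taken $O(N/t^2)$ times, so there are
$\Omega(t^2N)$ of them.
\end{proof}

\parag{Theorem \ref{th:fields}.}
\emph{There is $c>0$ such that, for $1\le X\le Y$ and $1\le r\le cX^d$, the
set $\pts=R_X\times R_Y$ has $\Omega(|\pts|^2/r^3)$ lines that are $r$-rich.}

\begin{proof}
Put $\delta=X/Y\le1$ and $\Lambda=R\times R$. Embed $\Lambda$ in $\RR^{2d}$ by
\[ \Big(\sum x_i\lambda_i,\ \sum y_i\lambda_i\Big)\longmapsto
   (x_1,\dots,x_d,\delta y_1,\dots,\delta y_d), \]
and define $\|\cdot\|$ and $B(\rho)$ from these coordinates as before. Then
$\pts=B(X)$, and $|B(\rho)|=\Theta(\delta^{-d}\rho^{2d})$ for $\rho\ge1$.
Multiplication by $\lambda_i$ acts by the same integer matrix on both blocks
of coordinates. So $\|\lambda_iv\|\le C\|v\|$ for a constant $C\ge1$
independent of $\delta$. Define $W$ as before, but omit the vertical line.
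Then $\|w\|\ge1$ for all $w\in W$.

Multiplication by a nonzero element of $R$ is an injective, hence surjective,
linear map of the $\QQ$-span of the $\lambda_i$ to itself. So ratios of
elements of $R$ lie in that span. The points of $\Lambda$ on a line parallel
to $w\in W$ therefore lie in a translate of the real span of
$\lambda_1w,\dots,\lambda_dw$, at distances at least $\|w\|$ from each other.
Comparing $d$-dimensional volumes as in Lemma~\ref{le:packing}, we see that
the line contains $O((\rho/\|w\|)^d)$ points of $B(\rho)$ when
$\rho\ge\|w\|$.

Set $c=(2Cd)^{-d}$ and $t=X/(2Cd\,r^{1/d})$, so that $1\le t\le X/2$. At least
two thirds of the points of $B(t)$ lie off the vertical axis. These points are
covered by the lines joining the origin to the vectors $w\in W$ with
$\|w\|\le t$. Let $0<\varepsilon<1$. Grouping the vectors by the ranges
$2^j\le\|w\|<2^{j+1}$, we find that the lines with $\|w\|\le\varepsilon t$
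cover at most
\[ \sum_{j\ge0:\ 2^j\le\varepsilon t}|B(2^{j+1})|\cdot O\big((t/2^j)^d\big)
   =O(\varepsilon^d\delta^{-d}t^{2d})=O(\varepsilon^d|B(t)|) \]
points of $B(t)$. Fix a constant $\varepsilon$ for which this is at most
$|B(t)|/3$. Each remaining line covers $O(1)$ points of $B(t)$. Hence the set
$S=\{w\in W:\varepsilon t<\|w\|\le t\}$ has size
$\Omega(|B(t)|)=\Omega(|\pts|/r^2)$.

The line through $z\in B(X/2)$ parallel to $w\in S$ contains the points
$z+\sum a_i\lambda_iw$ for integers $0\le a_i\le r^{1/d}$. Their norms are at
most $X/2+Cd\,r^{1/d}t=X$, so the line is $r$-rich. It contains
$O((X/t)^d)=O(r)$ of the $\Theta(|\pts|)$ points of $B(X/2)$. Thus each
$w\in S$ gives $\Omega(|\pts|/r)$ such lines, and there are
$\Omega(|\pts|^2/r^3)$ in all.
\end{proof}

\end{document}
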